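# ONE CONTINUITY PRINCIPLE FOR THE HIERARCHY OF EFFECTIVE CHOICE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brattka and Gherardi determined all Weihrauch reductions among the omniscience principles and the principles of discrete, interval, compact, closed and countable choice. We give a short self-contained proof of their theorem. All separations come from one lemma on convergent sequences, the Baire Category Theorem and one family of nested intervals. They hold for continuous reductions and use no result from computability theory. We also reprove the accompanying classifications of the Intermediate Value Theorem, the Baire Category Theorem, the Banach Inverse Mapping Theorem, the Closed Graph Theorem and the Uniform Boundedness Theorem. The same lemma shows that the upper bound stated for the Open Mapping Theorem does not hold.

## §1. Introduction.

This paper simplifies the proof of the hierarchy theorem on which Brattka and Gherardi [3] base their classification of theorems in analysis.

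**1.1. Effective choice and boundedness principles.** A choice principle asks for a point of a non-empty closed set, given an enumeration of the complement. Different classes of sets lead to different Weihrauch degrees. The main theorem of [3] (Theorem 3.10, completed by Corollary 4.12 and the remark after it) says that Figure 1 shows exactly the reductions among these degrees, up to reflexivity and transitivity. We prove the reductions in Section 3 and the absence of any others in Section 4.

$$
\begin{array}{ccccccccc}
\mathsf{LPO}&\longrightarrow&\mathsf{C}_{\mathbb N}&\longrightarrow&\mathsf{B}_{\mathsf I}^+&\longrightarrow&\mathsf{C_A}&\longrightarrow&\mathsf C=\widehat{\mathsf{LPO}}\\
\uparrow&&\uparrow&&\uparrow&&\uparrow\\
\mathsf{LLPO}&\longrightarrow&\mathsf{C}_{\mathsf I}^-&\longrightarrow&\mathsf{C_I}&\longrightarrow&\mathsf{C_K}\equiv_{\rm W}\widehat{\mathsf{LLPO}}
\end{array}
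$$

FIGURE 1. The choice hierarchy. An arrow from $f$ to $g$ means $f\le_{\rm W}g$.

Five non-reductions suffice: one between the two rows, and one between each pair of neighboring columns. In [3] they are proved by five different techniques, which use parallelization, mind changes, Baire category, a co-c.e. compact set without computable points, and the Low Basis Theorem. We use one observation throughout: *if the inputs of a reduction converge and the oracle's answers converge, then the outputs converge.* In each of the five cases the oracle can be made to give convergent answers at an input where the problem being solved is discontinuous.

**1.2. Theorems in analysis.** Sections 5 and 6 reprove the classifications listed in the abstract. They also correct Theorem 5.6 of [3], on the Open Mapping Theorem, which is stated there without proof. We do not treat the Hahn-Banach Theorem, whose classification [3] quotes from [8], or the metatheorems of [3, §8].

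**1.3. Related approaches.** Later work provides general tools for several of the separations; see the survey [5]. Brattka, de Brecht and Pauly [2, Theorem 5.1] eliminate compact choice from reductions of single-valued functions. Le Roux and Pauly [10, Theorem 2.4] eliminate $\mathsf C_{\mathbb N}$ from reductions of closed fractals, extending the Baire category argument of [3, Proposition 4.9]. Their Large Radius Principle rests on a limit argument close to ours. Our trick of keeping one instance of $\mathsf{LLPO}$ in reserve comes from the Displacement Principle of Brattka, Le Roux, Miller and Pauly [6]. Kihara and Pauly [9, §5.1] combine that trick with Baire category in a similar way, for sorting problems.

We therefore claim no novelty for these ideas individually. Our contribution is to state them at a single point of the input space, where they become three cases of one short lemma. This removes the need for the elimination theorems, for fractals and compositional products, and for machine models and computability-theoretic counterexamples. The positive reductions are streamlined versions of the arguments in [3, 4, 8], and we include them in full.

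## §2. Weihrauch reducibility and omniscience principles.

A *problem* is a partial multi-valued map between represented spaces; see [12] for the standard representations. We name $x\in\mathbb R$ by the rational sequences $y$ with $|y(i)-x|<2^{-i}$ for all $i$. Natural numbers are regarded as reals.

DEFINITION 2.1 (Weihrauch reducibility). We write $f\le_{\rm W}g$ if there are computable $H,K$ with the following property. If $p$ names an instance of $f$, then $K(p)$ names an instance of $g$. If $y$ is any name of any solution of the latter, then $H(p,y)$ names a solution of the former. We write $\le_{\rm sW}$ if $H$ does not depend on $p$, and $\le^c_{\rm W}$ if $H$ and $K$ are only required to be continuous.

This is the usual definition by realizers, written out. All three relations are transitive, and $\le_{\rm W}$ implies $\le^c_{\rm W}$. The *parallelization* $\widehat f$ solves a sequence of instances of $f$, and $f\times g$ solves one instance of each.

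DEFINITION 2.2 (Omniscience principles). For $p\in\mathbb N^{\mathbb N}$ let $\mathsf{LPO}(p)=0$ if $p$ has a zero, and $\mathsf{LPO}(p)=1$ otherwise. For $s\in\mathbb N^{\mathbb N}$ with at most one non-zero entry, $\mathsf{LLPO}(s)$ consists of those $b\in\{0,1\}$ with $s(2n+b)=0$ for all $n$. We put $\mathsf C:=\widehat{\mathsf{LPO}}$.

We call a property an *event* if it is semidecidable from the name of the input. Thus $\mathsf{LPO}$ decides one event and $\mathsf C$ decides countably many. Given two events, $\mathsf{LLPO}$ selects one that does not occur, if there is such a one. To see this, run both searches and record only the first success, as a non-zero entry at a position of the corresponding parity.

## §3. Choice and boundedness principles.

DEFINITION 3.1 (Choice principles). An instance of $\mathsf{C_A}$ is a list of rational open intervals, possibly empty ones, whose removal from $\mathbb R$ leaves a non-empty set $A$. The solutions are the points of $A$. We consider these restrictions:

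1. $\mathsf{C_K}$, where $A\subseteq[0,1]$.
2. $\mathsf{C_I}$, where $A=[a,b]\subseteq[0,1]$, and $\mathsf C_{\mathsf I}^-$, where in addition $a<b$.
3. $\mathsf C_{\mathbb N}$, where $A\subseteq\mathbb N$, and $\mathsf{C_F}$, where in addition $\mathbb N\setminus A$ is finite.

In [3] complements are taken in $[0,1]$ or $\mathbb N$. This gives equivalent problems, since $\mathbb R\setminus[0,1]$ and $\mathbb R\setminus\mathbb N$ can be enumerated.

DEFINITION 3.2 (Boundedness principles). An instance of $\mathsf B_{\mathsf I}^+$ consists of a bounded non-decreasing sequence $(q_n)$ in $\mathbb Q$ and a non-increasing sequence $(r_n)$ in $\mathbb Q\cup\{\infty\}$ with $\sup q_n\le\inf r_n$. The solutions are the reals $x$ with $\sup q_n\le x\le\inf r_n$. The restriction to finite $r_n$ is $\mathsf{B_I}$, and the restriction to $r_n=\infty$ is $\mathsf{B_F}$. The problem $\mathsf B$ asks for $\sup q_n$ itself.

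We use two remarks repeatedly. By the Heine-Borel Theorem, "$D\cap A=\emptyset$" is an event for each compact rational interval $D$. Also, $\mathsf C_{\mathbb N}$ finds a correct guess in an effective list of guesses, provided that one exists and that being incorrect is an event.

PROPOSITION 3.3 (Discrete choice). $\mathsf C_{\mathbb N}\equiv_{\rm W}\mathsf{C_F}\equiv_{\rm W}\mathsf{B_F}$, $\ \mathsf{LLPO}\le_{\rm W}\mathsf{LPO}\le_{\rm W}\mathsf C_{\mathbb N}$ *and* $\mathsf C_{\mathsf I}^-\le_{\rm W}\mathsf C_{\mathbb N}$.

PROOF. For $\mathsf{B_F}\le_{\rm W}\mathsf{C_F}$, remove $n$ as soon as some $q_i$ exceeds it. Next, $\mathsf{C_F}$ is a restriction of $\mathsf C_{\mathbb N}$. For $\mathsf C_{\mathbb N}\le_{\rm W}\mathsf{B_F}$, let $c_i$ be the least natural number not removed within $i$ steps. Let $q_i$ be the last step up to $i$ at which this number changed, or $0$ if there is none. Then $(q_i)$ is bounded, and $c_t=\min A$ for every integer upper bound $t$.

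To solve $\mathsf{LLPO}$, ask $\mathsf{LPO}$ whether a non-zero entry occurs at an even position. To solve $\mathsf{LPO}$, use the guesses "$p$ has no zero" and "$p(n)=0$" for $n\in\mathbb N$. To solve $\mathsf C_{\mathsf I}^-$, guess a rational point of the interval. ⊣

PROPOSITION 3.4 (Interval choice). $\mathsf{LLPO}\le_{\rm W}\mathsf C_{\mathsf I}^-$, $\ \mathsf{C_I}\equiv_{\rm sW}\mathsf{B_I}$ *and* $\mathsf B_{\mathsf I}^+\le_{\rm W}\mathsf{C_A}$.

PROOF. For $\mathsf{LLPO}$, keep $[0,1]$ until a non-zero entry appears. Then shrink to $[\frac23,1]$ if its position is even, and to $[0,\frac13]$ if it is odd. Approximate the chosen point with error less than $\frac16$. Answer $0$ if the approximation is below $\frac12$, and $1$ otherwise.

Given $A=[a,b]$, a rational $q\in[0,1]$ satisfies $q<a$ exactly if $[0,q]\cap A=\emptyset$, and symmetrically for $q>b$. So, starting from $0$ and $1$, we can compute bounds $q_n\uparrow a$ and $r_n\downarrow b$. This gives $\mathsf{C_I}\le_{\rm sW}\mathsf{B_I}$.

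Conversely, given bounds, remove all $(-\infty,q_n)$ and $(r_n,\infty)$. This gives $\mathsf B_{\mathsf I}^+\le_{\rm W}\mathsf{C_A}$. It also gives $\mathsf{B_I}\le_{\rm sW}\mathsf{C_I}$, after transporting $\mathbb R$ to $(0,1)$ by $x\mapsto\frac12+\frac{x}{2+2|x|}$. ⊣

PROPOSITION 3.5 (Compact and closed choice). $\mathsf{C_K}\equiv_{\rm W}\widehat{\mathsf{LLPO}}$ *and* $\mathsf{C_A}\le_{\rm W}\mathsf C\equiv_{\rm W}\mathsf B$.

PROOF. For each closed dyadic interval $D$, one instance of $\mathsf{LLPO}$ selects a half of $D$, and this half meets $A$ if $D$ does. Following the selected halves from $[0,1]$ shows $\mathsf{C_K}\le_{\rm W}\widehat{\mathsf{LLPO}}$. With $\mathsf C$ we decide for every such $D$ whether it meets $A$. We then find some $[n,n+1]$, $n\in\mathbb Z$, that does, and bisect. This shows $\mathsf{C_A}\le_{\rm W}\mathsf C$. Deciding "$q<\sup q_n$" for all rational $q$ shows $\mathsf B\le_{\rm W}\mathsf C$.

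The map $\gamma(b)=\sum_n2b_n3^{-n-1}$ from $\{0,1\}^{\mathbb N}$ onto the Cantor set is computable and has a computable inverse. The solutions of an instance of $\widehat{\mathsf{LLPO}}$ form a non-empty closed set $S$. We obtain $\gamma(S)$ from the Cantor set by removing, whenever $b$ is refuted as $n$-th answer, the points with $n$-th digit $2b$. Hence $\widehat{\mathsf{LLPO}}\le_{\rm W}\mathsf{C_K}$. Finally, for $b_n=1-\mathsf{LPO}(p_n)$ the real $\gamma(b)$ can be approximated from below, so $\mathsf C\le_{\rm W}\mathsf B$. ⊣

THEOREM 3.6 (Choice chains). *All reductions and equivalences in Figure 1 hold.*

PROOF. Combine Propositions 3.3–3.5 with the fact that a restriction of a problem reduces to it. This applies to the chain $\mathsf C_{\mathsf I}^-,\mathsf{C_I},\mathsf{C_K},\mathsf{C_A}$, and to $\mathsf{B_F}$ and $\mathsf{B_I}$ as restrictions of $\mathsf B_{\mathsf I}^+$. ⊣

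## §4. Separation by continuity.

DEFINITION 4.1 (Continuity at a point). Let $Q\subseteq\mathbb N^{\mathbb N}$ and let $f:Q\rightrightarrows\mathbb R^d$ have non-empty values. We call $f$ *continuous at* $p$ if there is a $z\in f(p)$ such that $\operatorname{dist}(z,f(p_k))\to0$ whenever $p_k\to p$ in $Q$.

This standard notion is ordinary continuity if $f$ is single-valued. For example, $\mathsf{LPO}$ is discontinuous at $1^\omega$. Also $\mathsf{LLPO}$ is discontinuous at $0^\omega$, since either answer can be ruled out arbitrarily late.

Suppose that $H,K$ witness $f\le^c_{\rm W}g$, where $g$ is $\mathsf{LPO}$, $\mathsf B_{\mathsf I}^+$, $\mathsf{C_A}$ or a restriction of $\mathsf{C_A}$. We write $G(p)\subseteq\mathbb R$ for the set of solutions of the instance $K(p)$. If $g\ne\mathsf{LPO}$, then

$$p_k\to p,\quad x_k\in G(p_k),\quad x_k\to x\quad\Longrightarrow\quad x\in G(p).\tag{1}$$

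Indeed, if $x\notin G(p)$, then a finite prefix of $K(p)$ excludes a neighborhood of $x$, and almost all $K(p_k)$ share that prefix. Passing to convergent subsequences, we see from (1) that

$$\{p:G(p)\cap L\ne\emptyset\}\text{ is closed in }Q\text{ for every compact }L\subseteq\mathbb R.\tag{2}$$

LEMMA 4.2 (Continuity Principle). *In this situation, $f$ is continuous at $p$ in each of the following cases.*

(a) *Some $x$ belongs to $G(p')$ for all $p'$ near $p$.*

(b) *$g=\mathsf B_{\mathsf I}^+$ and $G(p)$ is a singleton $\{x\}$.*

(c) *$g\neq\mathsf{LPO}$, $f$ is single-valued, and some compact $L$ meets $G(p')$ for all $p'$ near $p$.*

PROOF. For $x\in G(p)$, fix a name $y$ of $x$ and let $z\in f(p)$ be the point named by $H(p,y)$. We claim that

$$p_k\to p,\quad x_k\in G(p_k),\quad x_k\to x\quad\Longrightarrow\quad\operatorname{dist}(z,f(p_k))\to0.\tag{3}$$

Each prefix of $y$ extends to a name of every real sufficiently close to $x$. So the $x_k$ have names $y_k\to y$. Then $H(p_k,y_k)\to H(p,y)$, and these name points $z_k\in f(p_k)$ with $z_k\to z$. This proves (3).

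Now let $p_k\to p$. In case (a), apply (3) with $x_k=x$ for large $k$. In case (b), prefixes of $K(p)$ confine the solutions to arbitrarily small intervals around $x$. So any choice of $x_k\in G(p_k)$ converges to $x$, and (3) applies. In case (c), choose $x_k\in G(p_k)\cap L$ for large $k$. Every subsequence has a further subsequence along which $x_k$ converges, and the limit lies in $G(p)$ by (1). Along it $f(p_k)\to f(p)$ by (3). Hence $f(p_k)\to f(p)$. ⊣

One family of intervals supplies the discontinuities we need. Let $P=\{0,1,2\}^{\mathbb N}$, and let $P_0$ be the dense subset of eventually zero sequences. Start with $[0,1]$ and read $p\in P$ letter by letter. The letter $0$ keeps the current closed interval, $1$ replaces it by its left third, and $2$ by its right third. Let $J(p)$ be the intersection of these intervals, and let $m(p)=\min J(p)$. Viewing $J:P\rightrightarrows\mathbb R$ and $m:P\to\mathbb R$ as problems, we have directly

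$$J\le_{\rm W}\mathsf{C_I},\qquad J|_{P_0}\le_{\rm W}\mathsf C_{\mathsf I}^-,\qquad m\le_{\rm W}\mathsf B\equiv_{\rm W}\mathsf C .$$

LEMMA 4.3 (Test problems). *The problems $J$, $J|_{P_0}$ and $m$ are discontinuous at every point of $P_0$.*

PROOF. Let $p=w0^\omega$. The sequences $w0^k10^\omega$ and $w0^k20^\omega$ converge to $p$ in $P_0$. Their intervals are, for all $k$, the left and the right third of $J(p)$. Every $z\in J(p)$, including $m(p)$, has positive distance from one of these. ⊣

We use the Baire Category Theorem in this form: if countably many closed sets cover $P$, then one of them is a neighborhood of a point of $P_0$.

LEMMA 4.4 (Avoiding the rationals). *Let $f:P\rightrightarrows\mathbb R$ be discontinuous at every point of $P_0$. For any continuous reduction of $f$ to $\mathsf C_{\mathbb N}$ or $\mathsf B_{\mathsf I}^+$, some $G(p)$ contains no rational number. In particular, $f\not\le^c_{\rm W}\mathsf C_{\mathbb N}$.*

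PROOF. Otherwise the sets $\{p:r\in G(p)\}$, $r\in\mathbb Q$, cover $P$. They are closed by (2), so one of them is a neighborhood of a point of $P_0$. By Lemma 4.2(a), $f$ is continuous at that point, a contradiction. ⊣

THEOREM 4.5 (Separations). *We have*

1. $\mathsf{LPO}\not\le^c_{\rm W}\mathsf{C_K}$,
2. $\mathsf C_{\mathsf I}^-\not\le^c_{\rm W}\mathsf{LPO}$,
3. $\mathsf{C_I}\not\le^c_{\rm W}\mathsf C_{\mathbb N}$,
4. $\mathsf{C_K}\not\le^c_{\rm W}\mathsf B_{\mathsf I}^+$,
5. $\mathsf C\not\le^c_{\rm W}\mathsf{C_A}$.

PROOF. In each case we assume that a reduction exists.

1. Lemma 4.2(c) with $L=[0,1]$ makes $\mathsf{LPO}$ continuous everywhere, which it is not.

2. We get $J|_{P_0}\le^c_{\rm W}\mathsf{LPO}$. The set of $p\in P_0$ for which $K(p)$ has a zero is open in $P_0$. Either it is non-empty and $G=\{0\}$ on it, or $G=\{1\}$ on all of $P_0$. In both cases Lemma 4.2(a) contradicts Lemma 4.3.

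3. We get $J\le^c_{\rm W}\mathsf C_{\mathbb N}$, contrary to Lemmas 4.3 and 4.4.

4. Since $J\le_{\rm W}\widehat{\mathsf{LLPO}}$ and $\widehat{\mathsf{LLPO}}$ can accommodate one more instance, we get $\mathsf{LLPO}\times J\le_{\rm W}\mathsf{C_K}\le^c_{\rm W}\mathsf B_{\mathsf I}^+$. Fixing the first input as $0^\omega$ and discarding the first output gives a reduction of $J$ with solution sets $G(0^\omega,p)$. By Lemma 4.4 one of these intervals contains no rational, so it is a singleton. By Lemma 4.2(b), $\mathsf{LLPO}\times J$ is continuous at this $(0^\omega,p)$. But $\mathsf{LLPO}$ is discontinuous at $0^\omega$.

5. We get $m\le^c_{\rm W}\mathsf{C_A}$. The closed sets $\{p:G(p)\cap[-n,n]\ne\emptyset\}$ cover $P$, so one of them is a neighborhood of a point of $P_0$. Now Lemma 4.2(c) contradicts Lemma 4.3. ⊣

COROLLARY 4.6 (Choice hierarchies). *For problems $f,g$ in Figure 1, each of $f\le_{\rm W}g$ and $f\le_{\rm W}^cg$ holds if and only if there is a directed path, possibly empty, from $f$ to $g$. In particular, every arrow is strict. None of these problems has a continuous realizer.*

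PROOF. Paths give reductions by Theorem 3.6. Suppose that $f\le^c_{\rm W}g$ and there is no path. There are two possibilities.

If $f$ is in the upper row and $g$ in the lower, then $\mathsf{LPO}\le^c_{\rm W}\mathsf{C_K}$, contrary to Theorem 4.5(1). Otherwise $f$ is in some column $i\in\{2,\dots,5\}$ and $g$ is further left. Then the lowest entry of column $i$ reduces to the upper entry of column $i-1$, contrary to Theorem 4.5($i$).

The last claim holds because the discontinuous problem $\mathsf{LLPO}$ reduces to all the others. ⊣

This completes the proof of the main theorem.

## §5. Discrete Choice and the Baire Category Theorem.

The problem $\mathsf{BCT}_X$ takes a sequence of closed sets $A_n$ that cover $X$, each given by a list of balls exhausting its complement. It asks for an $n$ such that $A_n$ has non-empty interior.

THEOREM 5.1 (Baire Category Theorem). $\mathsf{BCT}_X\equiv_{\rm W}\mathsf C_{\mathbb N}$ *for every non-empty complete computable metric space $X$.*

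PROOF. Guess an $n$ and a non-empty rational open ball $U\subseteq A_n$. A correct guess exists by the classical theorem. A wrong guess is refuted by a point of the dense sequence that lies in $U$ and in a ball removed from $A_n$. Conversely, to solve $\mathsf{B_F}$, let $A_n=\emptyset$ if some $q_i>n$, and $A_n=X$ otherwise. ⊣

Now let $X,Y$ be computable Banach spaces, and let bounded linear operators be named as continuous functions. We consider three problems:

- $\mathsf{IMT}_{X,Y}$ maps a bijective $T$ to $T^{-1}$.
- $\mathsf{CGT}_{X,Y}$ maps a dense sequence in the graph of a bounded $T$ to $T$. By completeness, such a sequence is equivalent to the positive information on the graph used in [3]; see [7].
- $\mathsf{UBT}_{X,Y}$ maps a pointwise bounded sequence $(T_n)$ to an integer upper bound of all $\|T_n\|$.

A name of $T$ is computably interchangeable with a sequence $(x_i,Tx_i)$, where $(x_i)$ is dense, together with an upper bound $M$ of $\|T\|$. Given the latter, we approximate $Tx$ using $\|Tx-Tx_i\|\le M\|x-x_i\|$. Given a name, we evaluate $T$ at $0$. The first approximation is produced after finitely much of the argument has been read. This bounds $T$ on a known ball around $0$, and hence bounds $\|T\|$.

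In reductions from $\mathsf{B_F}$ we may assume that the $q_n$ are positive integers.

THEOREM 5.2 (Banach Inverse Mapping and Closed Graph Theorems). *Both $\mathsf{IMT}_{X,Y}$ and $\mathsf{CGT}_{X,Y}$ are Weihrauch reducible to $\mathsf C_{\mathbb N}$. They are equivalent to it for $X=Y=\ell_2$.*

PROOF. Given a dense sequence $(x_i,y_i)$ in the graph, guess an $M\in\mathbb N$ with $\|y_i\|\le M\|x_i\|$ for all $i$. This shows $\mathsf{CGT}_{X,Y}\le_{\rm W}\mathsf C_{\mathbb N}$. Swapping coordinates in the graph shows $\mathsf{IMT}_{X,Y}\le_{\rm W}\mathsf{CGT}_{Y,X}$.

Given an instance $(q_n)$ of $\mathsf{B_F}$, the diagonal operator on $\ell_2$ with entries $1/q_n$ is bijective and has norm at most $1$, so we can compute a name of it. A name of its inverse yields an upper bound of the inverse's norm, which is $\sup q_n$. Hence $\mathsf{B_F}\le_{\rm W}\mathsf{IMT}_{\ell_2,\ell_2}$. ⊣

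For the next lower bound we use a standard consequence of the effective approximate Hahn-Banach Theorem [1, Chapter 7], [11]: *every computable Banach space other than $\{0\}$ has a non-zero computable linear functional.*

THEOREM 5.3 (Uniform Boundedness Theorem). $\mathsf{UBT}_{X,Y}\equiv_{\rm W}\mathsf C_{\mathbb N}$ *if $X,Y\ne\{0\}$.*

PROOF. For a computable dense sequence $(x_i)$, guess an $M$ with $\|T_nx_i\|\le M\|x_i\|$ for all $n,i$. One exists by the classical theorem. Conversely, fix a computable rank-one operator $S:X\to Y$ with $\|S\|\ge1$, and solve $\mathsf{B_F}$ by applying $\mathsf{UBT}_{X,Y}$ to $T_n=q_nS$. ⊣

The problem $\mathsf{OMT}_{X,Y}$ maps a surjective $T$ to the map $U\mapsto T(U)$ on open sets, which are given as unions of rational balls. Theorem 5.6 of [3] asserts that it reduces to $\mathsf C_{\mathbb N}$. Lemma 4.4 shows that this fails.

PROPOSITION 5.4 (Open Mapping Theorem). $\mathsf{OMT}_{\ell_2,\ell_2}\not\le^c_{\rm W}\mathsf C_{\mathbb N}$.

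PROOF. For $p\in P$, define $T_p:\ell_2(\mathbb N^2)\to\ell_2$ by

$$(T_px)_n=\begin{cases}x_{n,0}&\text{if }p(n)=0,\\ 2^{-n}x_{n,0}+x_{n,n'}&\text{if }p(n)\ne0,\end{cases}$$

where $n'$ is the next position after $n$ at which $p$ is non-zero. The second summand is omitted if there is no such position. The image of each basis vector is computable from $p$, and $\|T_p\|\le2$. So we can compute a name of $T_p$.

The rows of $T_p$ have disjoint supports. They all have norm at least $1$, except that row $n$ has norm $2^{-n}$ if $n$ is the last non-zero position of $p$. Hence $T_p$ is surjective.

From the image of the open unit ball we can find a $j\in\mathbb N$ such that this image contains the open ball of radius $2^{-j}$ around $0$. If $p$ has a last non-zero position $n$, then $j\ge n$. So $\mathsf{OMT}_{\ell_2,\ell_2}$ solves the problem

$$F(p)=\{j\in\mathbb N:\ j\text{ is at least the last non-zero position of }p\text{, if there is one}\}.$$

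Since $\min F(w0^k10^\omega)\to\infty$, the problem $F$ is discontinuous at every $w0^\omega$. By Lemma 4.4, $F\not\le^c_{\rm W}\mathsf C_{\mathbb N}$. ⊣

## §6. Interval Choice and the Intermediate Value Theorem.

The problem $\mathsf{IVT}$ asks for a zero of a continuous $f:[0,1]\to\mathbb R$ with $f(0)f(1)<0$.

THEOREM 6.1 (Intermediate Value Theorem). $\mathsf{IVT}\equiv_{\rm sW}\mathsf{C_I}$.

PROOF. Given $f$, enumerate the rationals $c\in(0,1)$ with $f(c)\ne0$, together with the sign of $f(c)$. Start with the interval $[0,1]$. Whenever an enumerated $c$ is interior to the current interval, move the endpoint at which $f$ has the same sign to $c$.

The resulting intersection $[a,b]$ is an instance of $\mathsf{C_I}$, and no enumerated $c$ lies in $(a,b)$. If $a<b$, then $f$ vanishes on a dense subset of $[a,b]$, hence on all of it. If $a=b$, then $f(a)=0$, because $f$ always has opposite signs at the current endpoints. Thus every point of $[a,b]$ is a zero.

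Conversely, given $[a,b]\subseteq[0,1]$, compute bounds $q_n\uparrow a$ and $r_n\downarrow b$ in $[0,1]$ as in Proposition 3.4. The function

$$\varphi(x)=\sum_n2^{-n}\bigl(\max\{0,x-r_n\}-\max\{0,q_n-x\}\bigr)$$

is computable from them on $[-1,2]$. It is negative to the left of $a$, zero on $[a,b]$ and positive to the right of $b$. Apply $\mathsf{IVT}$ to $t\mapsto\varphi(3t-1)$, and return $3t-1$ for the zero $t$ obtained. ⊣

## §7. Conclusions.

The whole order in Figure 1 is determined by points of discontinuity. The discrete oracles admit a locally constant answer somewhere. Compact and closed choice admit a locally bounded answer somewhere, which suffices when the problem being solved is single-valued. An interval either contains a rational or forces nearby answers to converge. Lemma 4.2 turns each of these facts into a point of continuity, and the test problems show that no such point can exist.
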